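\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
The polynomials of degree at most $t$ on the two-dimensional sphere form a space of dimension $(t+1)^2$. A spherical $t$-design with this number of points is called fundamental if polynomial interpolation at its points is uniquely solvable. Chen, Frommer, and Lang verified the existence of such designs for $t\le100$ and suggested that they exist for every $t$. We prove that they exist for all sufficiently large $t$ and can be chosen well-separated. Designs of the right cardinality were recently found by Xu and Xu. Our contribution is the interpolation property.

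We also show that, for $t\ge74$ and at least $(t+1)^2$ points, the design equations define an irreducible complete intersection. This allows us to move a whole family of point configurations away from the designs that fail to be fundamental. Brouwer's degree theorem then selects a design from the family.
\end{abstract}

\title{Interpolatory spherical designs of every large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Pi_t$ be the space of real polynomials of degree at most $t$, restricted to the unit sphere $\Sp\subseteq\R^3$, and let $\mu$ be the normalized surface measure. Throughout,
\[
D:=\dim\Pi_t=(t+1)^2 .
\]
A configuration $x=(x_1,\dots,x_N)\in(\Sp)^N$ is a spherical $t$-design \cite{DGS} if
\[
\frac1N\sum_{i=1}^NP(x_i)=\int_{\Sp}P\dd\mu,\qquad P\in\Pi_t .
\]
Bondarenko, Radchenko, and Viazovska \cite{BRV} proved that $t$-designs exist for all $N\ge Ct^2$, with an absolute constant $C$.

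The classical way to obtain a quadrature rule is to integrate an interpolating polynomial, and Chebyshev's problem asks for nodes at which all resulting weights are equal. For Lebesgue measure on an interval, Bernstein \cite{Bernstein} showed that this is impossible in large degree. We show that the answer on the sphere is the opposite.

\subsection{Fundamental designs}

\begin{definition}
A configuration of $D$ points in $\Sp$ is a \emph{fundamental system} if no nonzero $P\in\Pi_t$ vanishes at all of them. If it is also a $t$-design, we call it a \emph{fundamental $t$-design}.
\end{definition}

Thus a fundamental design is a set of interpolation nodes whose Lagrange polynomials all have the same integral.

Chen and Womersley \cite{CW} initiated the search for such designs. Chen, Frommer, and Lang \cite{CFL} proved by interval arithmetic that they exist for $t\le100$. They conjectured that a $t$-design with $(t+1)^2$ points exists for every $t$, and suggested that it can be taken to be fundamental. Fundamental designs with large interpolation determinant are computed in \cite{ACSW}.

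There has been much recent progress on the cardinality. Xu and Xu first constructed designs with $54t^2$ points \cite{XX1}. In \cite{XX2} they obtained every cardinality $N\ge ct^2$, for $c>4/(\pi\sqrt3)$ and large $t$, which includes $N=(t+1)^2$. This cardinality is also the subject of \cite{Exact}. The existence theorem of \cite{XX2} gives no information on the interpolation determinant. Our main result settles the interpolation question in all large degrees.

\begin{theorem}\label{thm:main}
There is $t_0$ such that, for every integer $t\ge t_0$, there is a fundamental $t$-design on $\Sp$. Its points can be chosen to have mutual distances at least $\frac1{100(t+1)}$.
\end{theorem}

The threshold $t_0$ is inherited from \cite{XX2} and is not explicit. For the finitely many degrees $100<t<t_0$ we do not prove existence, but we reduce it to a question that does not involve interpolation. Call a configuration \emph{nondegenerate} if no nonconstant $P\in\Pi_t$ has a critical point at each of its points. Equivalently, the Jacobian of the design equations is surjective.

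\begin{theorem}\label{thm:dense}
Let $t\ge74$. Every nondegenerate $t$-design with $(t+1)^2$ points is a limit of fundamental $t$-designs.
\end{theorem}

Both theorems are qualitative with respect to interpolation. They give no bound on its condition number.

\subsection{The variety of designs}

Let $Y_0\equiv1,Y_1,Y_2,\dots$ be a real orthonormal basis of spherical harmonics, ordered by degree. Put
\[
S_k(x):=\sum_{i=1}^NY_k(x_i),\qquad k=1,\dots,D-1 .
\]
The $t$-designs are the common zeros of the $S_k$. For $N=D$, the fundamental systems are the configurations at which
\[
\Delta(x):=\det\big(Y_{k-1}(x_i)\big)_{i,k=1}^{D}
\]
does not vanish. We regard these functions as elements of the coordinate ring
\[
A_N:=\Big(\C[\xi_1,\xi_2,\xi_3]/(\xi_1^2+\xi_2^2+\xi_3^2-1)\Big)^{\otimes N}
\]
of a product of $N$ complex spheres.

\begin{theorem}\label{thm:variety}
Let $t\ge74$ and $N\ge D$, and let $\mathcal I\subseteq A_N$ be the ideal generated by $S_1,\dots,S_{D-1}$.
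\begin{itemize}
\item[(i)] The ideal $\mathcal I$ is prime, and its zero set has dimension $2N-D+1$.
\item[(ii)] If $N=D$, then $\Delta\notin\mathcal I$.
\end{itemize}
\end{theorem}

\subsection{Method}

Step (b) below adapts one step of the strategy by which Ehler \cite{Ehler} constructs design curves without self-intersections, itself a development of \cite{BRV}. Our argument has three steps:
\begin{itemize}
\item[(a)] build a family of locally adjusted objects, parametrized by a ball of polynomials, that satisfies a positivity condition on the boundary;
\item[(b)] arrange that \emph{every} member of the family has the additional property one wants, using general position and the stability of the positivity condition;
\item[(c)] let Brouwer's degree theorem select a member that integrates exactly.
\end{itemize}
For (a), we use the initial points and oscillation estimates of \cite{XX2}. The difficulty is (b). The configurations that are not fundamental form a hypersurface, so general position cannot make a family avoid them.

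However, the family only has to avoid those configurations that are \emph{designs} and are not fundamental. These satisfy $D$ equations, while the family has $D-1$ parameters. General position therefore suffices if the $D$ equations really cut out a set of codimension $D$. This is what Theorem~\ref{thm:variety} provides.

To prove that theorem, we pass to the terms of highest degree and bound their singular locus, as in Birch's work on systems of forms \cite{Birch}. The bound, Proposition~\ref{prop:singular}, is the main new ingredient. One of its steps adapts the classical argument that a linear subspace of a smooth hypersurface has at most half its dimension. Part (ii) uses the antisymmetrization argument familiar from the Vandermonde determinant and from diagonal coinvariants, see \cite{Haiman}.

\subsection{Outline}

Section~\ref{sec:brouwer} contains steps (b) and (c) in abstract form. In Section~\ref{sec:cone} we study the highest-degree terms of the design equations, and in Section~\ref{sec:sphere} we deduce Theorem~\ref{thm:variety}. Section~\ref{sec:proofs} carries out step (a) and proves Theorems~\ref{thm:main} and~\ref{thm:dense}. A consequence for larger cardinalities is recorded in Section~\ref{sec:further}.

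\section{Exceptional sets and Brouwer's degree theorem}\label{sec:brouwer}

Let $\Pi_t^0\subseteq\Pi_t$ be the subspace of polynomials with mean zero, equipped with the inner product of $L^2(\mu)$. It has dimension $D-1$. Define
\[
S:(\Sp)^N\to\Pi_t^0,\qquad S(x):=\sum_{k=1}^{D-1}S_k(x)Y_k .
\]
Then $\langle P,S(x)\rangle=\sum_iP(x_i)$ for $P\in\Pi^0_t$, and $x$ is a $t$-design if and only if $S(x)=0$.

\subsection{The abstract selection principle}

Let $\Omega$ be the closed unit ball of some norm on $\Pi_t^0$. A continuous map $x:\Omega\to(\Sp)^N$ is an \emph{admissible family} if
\begin{equation}\label{eq:positivity}
\sum_{i=1}^NP\big(x_i(P)\big)>0,\qquad P\in\partial\Omega .
\end{equation}

\begin{theorem}\label{thm:selection}
Let $x$ be an admissible family, and let $\mathcal B\subseteq(\Sp)^N$ be a real algebraic set of dimension at most $2N-D$. For every $\varepsilon>0$, there are $P_0\in\Omega$ and a $t$-design $\hat x\notin\mathcal B$ such that
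\[
\dist\big(\hat x_i,x_i(P_0)\big)<\varepsilon,\qquad i=1,\dots,N .
\]
\end{theorem}

\subsection{Proof of the principle}

We use Brouwer's degree theorem in the following form, see \cite[Theorem~2.2]{Ehler}. If $G:\Omega\to\Pi_t^0$ is continuous and $\langle P,G(P)\rangle>0$ on $\partial\Omega$, then $G$ has a zero.

\begin{proof}[Proof of Theorem \ref{thm:selection}]
Since $\partial\Omega$ is compact, \eqref{eq:positivity} survives uniformly small perturbations of the family. We may therefore assume that $x$ is smooth on an open neighborhood $U$ of $\Omega$.

The set $\mathcal B$ is a finite union of smooth submanifolds of codimension at least $D$ \cite[Chapter~2]{BCR}. The map
\[
SO(3)^N\times U\to(\Sp)^N,\qquad (R,P)\mapsto x^R(P):=\big(R_ix_i(P)\big)_{i=1}^N,
\]
is a submersion. By the parametric transversality theorem \cite[Chapter~2, \S3]{GP}, for almost every $R$ the map $x^R$ is transverse to all these submanifolds. As $\dim U=D-1$, this means that $x^R(U)\cap\mathcal B=\emptyset$.

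Choose such an $R$ so close to the identity that $x^R$ is admissible and $\varepsilon$-close to $x$. Then $P\mapsto S(x^R(P))$ has a zero $P_0\in\Omega$, and we take $\hat x:=x^R(P_0)$.
\end{proof}

\section{The cone: a model for the design equations}\label{sec:cone}

The highest-degree terms of polynomials on the sphere are functions on the cone $\xi_1^2+\xi_2^2+\xi_3^2=0$. The parametrization
\begin{equation}\label{eq:param}
(a,b)\mapsto\big(a^2-b^2,\ \mathrm i(a^2+b^2),\ 2ab\big)
\end{equation}
identifies the forms of degree $l$ on the cone with the forms of degree $2l$ on $\C^2$. We therefore work with even polynomials in two complex variables.

Let $\PP_d$ be the space of $P\in\C[a,b]$ of degree at most $d$ that satisfy $P(-\zeta)=(-1)^dP(\zeta)$. Its dimension is
\[
p(d)=\big\lfloor(d+2)^2/4\big\rfloor ,
\]
so that $p(2t)=D$. Define
\[
Z:=\Big\{z\in(\C^2)^N:\ \sum_{i=1}^NP(z_i)=0\ \text{ for all }P\in\PP_{2t}\text{ with }P(0)=0\Big\}.
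\]
This set is given by $D-1$ homogeneous equations. Let $Z_{\rm sing}\subseteq Z$ be the algebraic subset on which their Jacobian has rank less than $D-1$. A point $z\in Z$ lies in $Z_{\rm sing}$ if and only if some nonconstant $Q\in\PP_{2t}$ satisfies $dQ(z_i)=0$ for all $i$.

\begin{proposition}\label{prop:singular}
If $t\ge74$ and $N\ge D$, then $\dim Z_{\rm sing}\le N-1$.
\end{proposition}

If all critical points of $Q$ were isolated, it would be enough to count the parameters of $Q$. The work lies in the curves of critical points, along which the $z_i$ can slide.

For the rest of this section, we assume that $Z_{\rm sing}$ has an irreducible component $W$ with $\dim W\ge N$, and we derive a contradiction. All dimensions are complex. We repeatedly use that $r$ holomorphic equations, satisfied at a given point, lower the local dimension there by at most $r$.

\subsection{Reduction to a general point}

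Discard the indices $i$ for which $z_i\equiv0$ on $W$. Among indices related by $z_i\equiv\pm z_j$ on $W$, keep only one. This identifies $W$ with an irreducible subvariety of $(\C^2)^m$, where
\begin{equation}\label{eq:m}
m\le N\le\dim W ,
\end{equation}
and there are positive integers $w_i$ such that
\begin{equation}\label{eq:constant}
\sum_{i=1}^mw_iP(z_i)\quad\text{is constant on $W$, for every }P\in\PP_{2t}.
\end{equation}

For each even $n\le2t$, the linear system $dQ(z_1)=\dots=dQ(z_m)=0$ for $Q\in\PP_n$ has constant rank on a dense open subset of $W$. Let $n$ be the \emph{least} even integer for which it has a nonconstant solution there. Solving over the function field $\C(W)$ gives such a solution $Q_z\in\PP_n$ with coefficients rational in $z$. Let $F_z$ be the squarefree part of the greatest common divisor of $\partial_aQ_z$ and $\partial_bQ_z$ over $\C(W)$.

The following conditions hold on a dense Zariski open subset of $W$:
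\begin{itemize}
\item[(1)] $W$ is smooth at $z$, all $z_i$ are nonzero, and $z_i\ne\pm z_j$ for $i\neq j$;
\item[(2)] no nonconstant element of $\PP_{n-2}$ is critical at all the $z_i$;
\item[(3)] $Q_z$ and $F_z$ are regular in $z$, the polynomial $Q_z$ is nonconstant, and $F_z$ is a reduced equation of the one-dimensional part of its critical set;
\item[(4)] the map $z\mapsto[Q_z]\in\mathbb P(\PP_n/\C)$ and the projections $z\mapsto(z_i)_{i\in J}$ have their maximal rank on $W$, for all $J\subseteq\{1,\dots,m\}$;
\item[(5)] the evaluation maps $\PP_d\to\C^J$, $P\mapsto(P(z_i))_{i\in J}$, have their maximal rank on $W$, for all $J$ and all $d\le2t$.
\end{itemize}
For (3), note that coprimality and squarefreeness persist under general specialization.

Fix a point $z^0$ of this subset, and replace $W$ by a small neighborhood of $z^0$ in it. Write
\[
Q:=Q_{z^0},\qquad F:=F_{z^0},\qquad \Gamma:=\{F=0\},\qquad e:=\deg F\le n-1 .
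\]
Since $Q$ is even, we have $\Gamma=-\Gamma$, and hence $F\in\PP_e$. Put
\[
I:=\{i:z_i^0\in\Gamma\},\qquad \Phi:=\{z\in W:dQ(z_i)=0\text{ for all }i\},\qquad\phi:=\dim_{z^0}\Phi .
\]
The critical set of $Q$ is the union of $\Gamma$ and a finite set. Therefore,
\begin{equation}\label{eq:Phi}
\Phi=\{z\in W:\ z_i\in\Gamma\text{ for }i\in I,\ \ z_i=z_i^0\text{ for }i\notin I\}.
\end{equation}

\subsection{The critical curve has small degree}

\begin{lemma}\label{lem:upper}
We have $\phi\ge2$ and $m-\phi\le p(n-e)+e-2$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the rank of $z\mapsto[Q_z]$. The fiber through $z^0$ is contained in $\Phi$, so
\begin{equation}\label{eq:fiber}
\dim W\le\phi+\varrho .
\end{equation}
Since $\varrho\le p(n)-2\le N-2$, we get $\phi\ge2$. In particular, $I$ and $\Gamma$ are nonempty.

Let $\dot Q\in\PP_n$ be the derivative of $Q_z$ along a tangent vector of $W$ at $z^0$. We claim that $\dot Q$ is constant on each irreducible component of $\Gamma$. Near a smooth point of $\Gamma$, the implicit function theorem gives a holomorphic map $\zeta(z,s)$ such that $F_z(\zeta(z,s))=0$ and $s\mapsto\zeta(z^0,s)$ parametrizes $\Gamma$. Since $dQ_z$ vanishes on $\{F_z=0\}$, the function $Q_z(\zeta(z,s))$ does not depend on $s$. For the same reason, its derivative along the tangent vector is $\dot Q(\zeta(z^0,s))$. This proves the claim.

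The curve $\Gamma$ has at most $e$ components, and the elements of $\PP_n$ vanishing on it form the space $F\PP_{n-e}$. Hence the elements of $\PP_n$ that are constant on each component form a space of dimension at most $p(n-e)+e$. This space contains $1$ and $Q$, so $\varrho\le p(n-e)+e-2$. Now use \eqref{eq:m} and \eqref{eq:fiber}.
\end{proof}

The minimality of $n$ gives a bound in the other direction.

\begin{lemma}\label{lem:lower}
We have $\frac14n^2-1\le3(m-\phi)$.
\end{lemma}

\begin{proof}
Take a $\phi$-dimensional component of $\Phi$. Choose a smooth point $z$ of it such that each $z_i$ is either constant on the component or a smooth point of $\Gamma$. Then there are nonzero vectors $\tau_i\in\C^2$ such that the tangent space of the component at $z$ lies in $\bigoplus_i\C\tau_i$. Define functionals on $\PP_{2t}$ by
\[
\lambda_i(P):=\partial_{\tau_i}P(z_i),\qquad i=1,\dots,m .
\]
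By \eqref{eq:constant}, every tangent vector $(u_i\tau_i)_i$ yields a relation $\sum_iw_iu_i\lambda_i=0$. Thus the $\lambda_i$ span a space of dimension at most $m-\phi$.

Choose $v\in\C^2$ that is not parallel to any $\tau_i$, and a linear form $\ell$ that vanishes at none of the $z_i$ and $\tau_i$. For $P\in\PP_{n-2}$, the polynomials $P$, $\ell\,\partial_vP$, and $\ell^3\partial_vP$ lie in $\PP_{2t}$. The requirements
\begin{equation}\label{eq:three}
\lambda_i(P)=\lambda_i(\ell\,\partial_vP)=\lambda_i(\ell^3\partial_vP)=0,\qquad i=1,\dots,m,
\end{equation}
amount to at most $3(m-\phi)$ linear conditions on $P$. The product rule gives
\[
\lambda_i(\ell^3\partial_vP)=\ell(z_i)^2\big(\lambda_i(\ell\,\partial_vP)+2\ell(\tau_i)\,\partial_vP(z_i)\big).
\]
Hence \eqref{eq:three} implies $\partial_vP(z_i)=0$, and so $dP(z_i)=0$, for all $i$. By condition (2), $P$ is then constant. It follows that $p(n-2)-1\le3(m-\phi)$, and $p(n-2)=n^2/4$.
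\end{proof}

\begin{lemma}\label{lem:degree}
We have $e\le t-3$.
\end{lemma}

\begin{proof}
Suppose that $e\ge t-2$. Then $e\ge\frac n2-2$ and $n\ge e+1\ge73$. The function $e\mapsto\frac14(n-e+2)^2+e-2$ decreases for $e\le n$. Its value at $e=\frac n2-2$ is $\frac1{16}n^2+\frac32n$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} therefore give
\[
\tfrac14n^2-1\le\tfrac3{16}n^2+\tfrac92n ,
\]
that is, $n^2\le72n+16$. This fails for $n\ge73$.
\end{proof}

\subsection{Points on the critical curve}

Let $H(d)$ be the rank of the evaluation map
\[
\PP_d\to\C^I,\qquad P\mapsto\big(P(z_i^0)\big)_{i\in I}.
\]
The next two lemmas bound $|I|-\phi$ from both sides by values of $H$.

\begin{lemma}\label{lem:isotropy}
We have $|I|-\phi\le H(e)$.
\end{lemma}

\begin{proof}
Choose $J\subseteq I$ with $|J|=H(e)$ such that the evaluations at $z_j^0$, $j\in J$, are linearly independent on $\PP_e$. For $z\in W$ near $z^0$, the evaluations at $z_j$, $j\in J$, remain independent. By condition (5), they span the evaluations at all $z_i$, $i\in I$. Since $F\in\PP_e$, the set
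\[
W':=\{z\in W:F(z_i)=0\text{ for all }i\in I\}
\]
is therefore defined in $W$, near $z^0$, by $H(e)$ equations.

Put $k:=m-|I|$, and let $\pi:W\to(\C^2)^k$ be the projection onto the points with indices outside $I$. Let $\Psi$ be its fiber through $z^0$, and put $\psi:=\dim\Psi$. By \eqref{eq:Phi}, we have $\Phi=\Psi\cap W'$, so
\begin{equation}\label{eq:psi}
\psi\le\phi+H(e).
\end{equation}

By condition (4), the covectors that annihilate $d\pi(T_zW)$ form a holomorphic vector bundle $\mathcal N$ on $W$ of rank $2k-\dim W+\psi$. Differentiating \eqref{eq:constant} with $P=Q$ gives
\[
\sum_{i=1}^mw_i\,dQ(z_i)\,u_i=0,\qquad z\in W,\quad u\in T_zW .
\]
For $z\in W'$, the terms with $i\in I$ vanish, because $dQ=0$ on $\Gamma$. Hence
\[
z\mapsto\big(w_i\,dQ(z_i)\big)_{i\notin I}
\]
is a section of $\mathcal N$ over $W'$, and its zero set is $\Phi$. Counting equations, we obtain
\[
\phi\ge\dim W-H(e)-(2k-\dim W+\psi).
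\]
Together with \eqref{eq:psi}, this gives $\dim W\le\phi+H(e)+k$. Finally, $\dim W\ge m=|I|+k$.
\end{proof}

\begin{lemma}\label{lem:rigid}
We have $|I|-\phi\ge H(t-1)$.
\end{lemma}

\begin{proof}
Choose $J\subseteq I$ with $|J|=H(t-1)$ and $G_j\in\PP_{t-1}$ such that $G_j(z_i^0)=\delta_{ij}$ for $i,j\in J$. Since $z_j^0\ne0$, there is $h\in\PP_2$ with $h(z_j^0)=0$ and any prescribed differential at $z_j^0$. The polynomial $G_j^2h\in\PP_{2t}$ has the same differential at $z_j^0$, and it is critical at $z_i^0$ for $i\in J\setminus\{j\}$.

Thus the Jacobian of the sums \eqref{eq:constant} with respect to the variables $(z_j)_{j\in J}$ is injective at $z^0$. In view of \eqref{eq:Phi}, the point $z^0$ is then isolated in its fiber under the projection $\Phi\to\Gamma^{I\setminus J}$. Consequently, $\phi\le|I|-|J|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:singular}]
Let $\ell$ be a linear form that vanishes at none of the $z_i^0$. Multiplication by $\ell$ shows that $H$ is nondecreasing. By Lemmas~\ref{lem:degree}, \ref{lem:isotropy}, and~\ref{lem:rigid},
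\[
H(t-1)\le|I|-\phi\le H(e)\le H(t-3).
\]
Since $\PP_{t-3}\subseteq\PP_{t-1}$, these two spaces have the same image $E\subseteq\C^I$. Hence $E$ is stable under multiplication by $\PP_2$.

By condition (1), the elements of $\PP_2$ separate the points $z_i^0$, so they generate the algebra $\C^I$. Thus $E$ is an ideal of $\C^I$. It contains the image of $\ell^{t-3}$, which is invertible. Therefore $H(t-1)=|I|$ and $\phi=0$. This contradicts Lemma~\ref{lem:upper}.
\end{proof}

\section{From the cone to the sphere}\label{sec:sphere}

Let $t\ge74$ and $N\ge D$. The products $Y_{k_1}\otimes\dots\otimes Y_{k_N}$ form a basis of $A_N$. The total degree of an element of $A_N$ is the largest value of $\sum_i\deg Y_{k_i}$ that occurs in its expansion. We filter $A_N$ by this degree.

Let $B:=\C[a_1,b_1,\dots,a_N,b_N]$, on which $\Sigma:=\{\pm1\}^N$ acts by changing the signs of the pairs $(a_i,b_i)$. By \eqref{eq:param}, the associated graded ring is the ring of invariants,
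\[
\gr A_N=B^\Sigma .
\]
The leading forms of the spherical harmonics of degree $l$ are a basis of the binary forms of degree $2l$. Hence the leading forms $s_1,\dots,s_{D-1}$ of $S_1,\dots,S_{D-1}$ are the equations of $Z$.

\begin{lemma}\label{lem:prime}
The forms $s_1,\dots,s_{D-1}$ are a regular sequence in $B$, and the ideal $(s)$ that they generate is prime.
\end{lemma}

\begin{proof}
Every component of $Z$ has dimension at least $2N-D+1\ge N+1$. By Proposition~\ref{prop:singular}, the Jacobian has full rank outside a subset of $Z$ of codimension at least two. So $Z$ has dimension exactly $2N-D+1$, and the $s_k$ are a regular sequence. The ring $B/(s)$ is then Cohen--Macaulay and regular in codimension one. By Serre's criterion, it is a finite product of normal domains \cite[Theorem~18.15]{Eisenbud}. Since it is graded with degree-zero part $\C$, it has no nontrivial idempotents, and there is only one factor.
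\end{proof}

\begin{lemma}\label{lem:representation}
Every $f\in\mathcal I$ can be written as $f=\sum_kg_kS_k$ with $\deg g_k+\deg S_k\le\deg f$ for all $k$.
\end{lemma}

\begin{proof}
Choose a representation for which $d:=\max_k(\deg g_k+\deg S_k)$ is minimal, and suppose that $d>\deg f$. Let $\bar g_k\in B^\Sigma$ be the class of $g_k$ in degree $d-\deg S_k$. Then $\sum_k\bar g_ks_k=0$.

The relations of a regular sequence are generated by the Koszul relations \cite[Corollary~17.5]{Eisenbud}. Hence $\bar g_k=\sum_l\bar h_{kl}s_l$ for a skew-symmetric matrix of homogeneous elements $\bar h_{kl}\in B$. After averaging over $\Sigma$, they lie in $B^\Sigma$. Lift them to a skew-symmetric matrix $(h_{kl})$ over $A_N$ with $\deg h_{kl}\le d-\deg S_k-\deg S_l$. Replacing $g_k$ by $g_k-\sum_lh_{kl}S_l$ leaves $f$ unchanged and lowers $d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variety}]
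(i) By Lemma~\ref{lem:representation}, $\gr(A_N/\mathcal I)$ is the quotient of $B^\Sigma$ by the ideal that the $s_k$ generate in $B^\Sigma$. Averaging over $\Sigma$ shows that this quotient embeds in $B/(s)$, which is finite over it. By Lemma~\ref{lem:prime}, it is therefore a domain of dimension $2N-D+1$. Both properties pass from $\gr(A_N/\mathcal I)$ to $A_N/\mathcal I$, since leading forms multiply and the two rings have the same Hilbert function.

(ii) Let $N=D$ and $d_0:=\sum_{k=0}^{D-1}\deg Y_k$, so that $\Delta\neq0$ has degree $d_0$. If an element of $A_N$ is alternating under permutations of the $N$ points, then only products with distinct indices $k_1,\dots,k_N$ occur in its expansion. Thus every alternating element of degree less than $d_0$ is zero.

Suppose that $\Delta\in\mathcal I$. By Lemma~\ref{lem:representation}, $\Delta=\sum_kg_kS_k$ with $\deg g_k<d_0$. Antisymmetrize this identity. The left-hand side is unchanged. Since the $S_k$ are symmetric, each $g_k$ is replaced by its alternating part, which is zero. This gives $\Delta=0$, a contradiction.
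\end{proof}

\section{Admissible families and proofs of the main theorems}\label{sec:proofs}

For $g\in A_N$, let $\mathcal B_g\subseteq(\Sp)^N$ be the set of $t$-designs at which $g$ vanishes. The real points of a complex variety have real dimension at most its complex dimension. Hence Theorem~\ref{thm:variety}(i) gives, for $t\geq 74$ and $N\geq D$,
\begin{equation}\label{eq:bad}
\dim\mathcal B_g\le2N-D,\qquad g\notin\mathcal I .
\end{equation}

\subsection{Initial points and local oscillation estimates}

Write $\nabla P(y)\in\R^3$ for the spherical gradient, and put $\|P\|:=\int_{\Sp}|\nabla P|\dd\mu$. The following is the case $c=1$ of \cite[Lemma~3.1]{XX2}.

\begin{lemma}[\cite{XX2}]\label{lem:XX}
There are constants $\alpha,C,T>0$ with the following property. For all integers $t>T$ and $N\ge t^2$, there are points $y_1,\dots,y_N\in\Sp$ with mutual distances at least $1/(30\sqrt N)$ such that, for all $P\in\Pi_t$ and $0<r\le1$,
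\begin{align}
\Big|\frac1N\sum_{i=1}^NP(y_i)-\int_{\Sp}P\dd\mu\Big|&\le CN^{-25/48}\|P\|,\label{eq:X1}\\
\frac1N\sum_{i=1}^N|\nabla P(y_i)|&\ge\alpha\|P\|,\label{eq:X2}\\
\frac1N\sum_{i=1}^N\ \sup_{\dist(y,y_i)\le r/\sqrt N}|\nabla P(y)-\nabla P(y_i)|&\le Cr\|P\|.\label{eq:X3}
\end{align}
\end{lemma}

These estimates yield an admissible family by the computation in \cite[Section~3.3]{XX2}. We include a version of it, because we need the family and not only the design that it contains.

\begin{proposition}\label{prop:family}
There is $t_0\geq 74$ such that, for $t\ge t_0$ and $N\ge t^2$, there is an admissible family in which the points of every member have mutual distances at least $1/(60\sqrt N)$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the unit ball of $\|\cdot\|$ in $\Pi_t^0$, and let $r:=\min\big(\frac1{120},\frac\alpha{8C}\big)$. Define
\[
v_i:=\frac{\nabla P(y_i)}{\alpha/2+|\nabla P(y_i)|},\qquad\gamma_i(s):=\exp_{y_i}(sv_i),\qquad x_i(P):=\gamma_i\big(r/\sqrt N\big).
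\]
The points $x_i(P)$ depend continuously on $P$. Since $|v_i|\le1$, each lies within $1/(120\sqrt N)$ of $y_i$, which gives the separation. For $0\le s\le1$, we have $|\dot\gamma_i(s)|\le1$ and
\[
\big\langle\nabla P(y_i),\dot\gamma_i(s)\big\rangle=\cos(s|v_i|)\,\big\langle\nabla P(y_i),v_i\big\rangle\ge\tfrac12\big(|\nabla P(y_i)|-\tfrac\alpha2\big).
\]
Let $P\in\partial\Omega$. For $0\le s\le r/\sqrt N$, the estimates \eqref{eq:X2} and \eqref{eq:X3} imply
\[
\frac{\mathrm d}{\mathrm ds}\,\frac1N\sum_{i=1}^NP(\gamma_i(s))\ge\frac\alpha4-Cr\ge\frac\alpha8 .
\]
Integrating and using \eqref{eq:X1}, we obtain
\[
\frac1N\sum_{i=1}^NP\big(x_i(P)\big)\ge\frac1{\sqrt N}\Big(\frac{\alpha r}8-CN^{-1/48}\Big).
\]
This is positive once $t$ is large.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:dense}}

Let $N=D$. By Theorem~\ref{thm:variety}(ii) and \eqref{eq:bad}, we may apply Theorem~\ref{thm:selection} with $\mathcal B=\mathcal B_\Delta$. A design outside $\mathcal B_\Delta$ is fundamental.

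\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem~\ref{thm:selection} to the family of Proposition~\ref{prop:family}, with $\varepsilon=1/(300\sqrt N)$. The resulting design is fundamental, and its points have mutual distances at least
\[
\frac1{60\sqrt N}-2\varepsilon=\frac1{100(t+1)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $y$ be a nondegenerate design. Then $S$ is a submersion at $y$, so it has a continuous right inverse $\sigma$ near $0\in\Pi_t^0$ with $\sigma(0)=y$. For small $\delta>0$, the family $x(P):=\sigma(\delta P)$ is admissible, because
\[
\sum_{i=1}^NP\big(x_i(P)\big)=\langle P,S(x(P))\rangle=\delta\langle P,P\rangle .
\]
Theorem~\ref{thm:selection} yields fundamental designs that converge to $y$ as $\delta,\varepsilon\to0$.
\end{proof}

\section{Designs with more points}\label{sec:further}

The same argument shows that designs with at least $(t+1)^2$ points satisfy no polynomial identities beyond those that follow from their definition.

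\begin{corollary}
Let $t\ge t_0$ and $N\ge(t+1)^2$. An element of $A_N$ vanishes at all $t$-designs with $N$ points if and only if it lies in $\mathcal I$. These designs form a real algebraic set of dimension exactly $2N-(t+1)^2+1$.
\end{corollary}

\begin{proof}
If $g\notin\mathcal I$, then \eqref{eq:bad}, Proposition~\ref{prop:family}, and Theorem~\ref{thm:selection} give a design at which $g\ne0$. The converse is clear. The dimension of a real algebraic set is that of its coordinate ring \cite[Section~2.8]{BCR}, which is given by Theorem~\ref{thm:variety}(i).
\end{proof}

\end{document}
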